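\documentclass[reqno,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ppi}{{\boldsymbol\pi}}
\newcommand{\LIP}{{\rm LIP}}
\newcommand{\lipa}{{\rm lip}_a}
\newcommand{\Modp}{{\rm Mod}_p}
\newcommand{\Der}{{\rm Der}}
\newcommand{\dv}{{\rm div}}
\newcommand{\sfL}{{\sf L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Metric Sobolev spaces: a short proof of the equivalence of definitions}
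\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a complete separable metric space with a Borel measure that is finite on bounded sets, and
let \(p\in[1,\infty)\). We give a short proof that the \(p\)-Sobolev spaces defined by Lipschitz
approximation, by derivations, by test plans and by the modulus of curves coincide, and have the same
minimal gradients. The one difficult implication, from test plans to Lipschitz approximation, is
obtained by a Hahn--Banach separation and by lifting a line segment of measures to a plan on slow
curves. The argument is the same for all exponents, including \(p=1\). It uses no gradient flow,
Hopf--Lax semigroup, decomposition of currents, duality between modulus and plans, or calculus rule
for Sobolev functions.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{General overview}
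\subsubsection{The equivalence theorem}
A Sobolev function on \(\R^n\) can be recognised by smooth approximation, by integration by parts, or
by its restrictions to curves. The three descriptions agree by theorems of Fuglede \cite{Fug} and
Meyers--Serrin \cite{MS}. On a metric measure space they lead to four definitions, which are recalled
in Section \ref{sec:def}:
\begin{itemize}
\item the \textbf{H-approach} relaxes the asymptotic slopes of Lipschitz functions
\cite{Che,AGS13,AGS14};
\item the \textbf{W-approach} integrates by parts against derivations \cite{DM};
\item the \textbf{B-approach} bounds the derivative along almost every curve of every test plan
\cite{AGS13,AGS14};
\item the \textbf{N-approach} imposes the upper gradient inequality outside a family of curves of
null modulus \cite{Sha}.
\end{itemize}
Each comes with a minimal gradient. Our purpose is to give a simpler proof of the following theorem
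of Ambrosio, Ikonen, Lu\v{c}i\'c and Pasqualetto \cite[Theorem 7.1]{AILP}.

\begin{theorem}\label{thm:main}
Let \((\X,\sfd)\) be a complete separable metric space, let \(\mm\geq0\) be a Borel measure on \(\X\)
that is finite on bounded sets, and let \(p\in[1,\infty)\). Then
\[
H^{1,p}(\X)=W^{1,p}(\X)=B^{1,p}(\X)=N^{1,p}(\X),
\]
and every \(f\) in this space satisfies \(|Df|_H=|Df|_W=|Df|_B=|Df|_N\) \(\mm\)-a.e.
\end{theorem}

One point in the statement needs care. We include in the definition of \(W^{1,p}(\X)\) the pointwise
bound through which \(|Df|_W\in L^p(\mm)\) is defined. The April 2024 preprint of \cite{AILP} asks for
norm continuity instead, and states that the pointwise bound follows. For \(p>1\) we prove that it does
(Lemma \ref{lem:cont}). For \(p=1\) it does not, and with norm continuity alone the theorem would be
false (Remark \ref{rmk:p=1}).

\subsubsection{Earlier proofs}
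The difficulty is to construct Lipschitz approximations from information along curves. This has been
done in several ways.
\begin{itemize}
\item For \(p>1\), Ambrosio, Gigli and Savar\'e \cite{AGS13} proved \(H=B=N\). They used the
Hopf--Lax semigroup and the dissipation of entropy along the gradient flow of the Cheeger energy.
Di Marino \cite{DM} added \(W\).
\item For \(p>1\), Savar\'e \cite{Sav} and Lu\v{c}i\'c--Pasqualetto \cite{LP} gave proofs by convex
duality, working with plans with barycenter. The first rests on two representations of the dual
Cheeger energy. The second embeds \(\X\) in a Banach space, projects to finite dimensions, applies
Smirnov's decomposition of normal currents and proves tightness of the resulting plans. Its authors
remark that it does not seem to apply to \(p=1\). These two proofs are the closest to ours.
\item For \(p\geq1\), Eriksson-Bique \cite{EB} proved \(H=N\) by minimising over discrete paths.
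\item The proof in \cite{AILP}, which is the only one we know of the whole of Theorem \ref{thm:main},
combines \cite{EB} with the inclusion \(B\subseteq N\). That inclusion requires a modified modulus,
the extraction of a compact family of curves, a min-max argument, and the construction of a good
representative by concatenating curves.
\end{itemize}
The parallel question for functions of bounded variation is treated in \cite{ADM} and, more recently,
in \cite{APS}.

\subsection{Contents of this work}
We prove \(B\subseteq H\) directly, after which only easy inclusions remain. Suppose for simplicity
that \(\mm\) is finite. If \(f\) cannot be approximated by Lipschitz functions whose slopes are
asymptotically below \(G\), the Hahn--Banach theorem gives \(\varphi\) and \(w\geq0\) such that
\[
\int u\varphi\,\dd\mm\leq\int\lipa(u)\,w\,\dd\mm\quad\text{for all bounded Lipschitz }u,
\qquad\text{but}\qquad\int f\varphi\,\dd\mm>\int Gw\,\dd\mm.
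\]
The earlier duality proofs look for curves that carry \(\varphi^-\mm\) all the way to
\(\varphi^+\mm\). Such curves may be arbitrarily long, and producing them is the hard part of those
proofs. Instead, we add \(w\) as a background mass and move
\[
(w+\eps\varphi^-)\mm\quad\text{to}\quad(w+\eps\varphi^+)\mm
\]
along the line segment between these two measures. Differentiating a function of the distance from a
set shows that no particle has to move faster than \(\eps\). The speed is bounded and the law at each
time is prescribed, so compactness is immediate. If \(G\) controls \(f\) along the resulting curves,
then \(\int f\varphi\,\dd\mm\leq\int G(w+\eps|\varphi|)\,\dd\mm\), a contradiction for small \(\eps\).

To our knowledge this route is new. Its individual devices have precedents, which are credited in the
bibliographical notes that close each section.

\paragraph{Section \ref{sec:prel}} fixes the notation and lists the classical tools. No result on
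metric Sobolev spaces is assumed.

\paragraph{Section \ref{sec:plans}} carries out the argument above, in two lemmas and a theorem.

\paragraph{Section \ref{sec:def}} recalls the four definitions.

\paragraph{Section \ref{sec:equiv}} proves the easy implications and deduces Theorem \ref{thm:main}.
The density in energy of Lipschitz functions follows as a corollary.

\section{Preliminaries}\label{sec:prel}
\subsection{General notation}
Throughout, \((\X,\sfd,\mm)\) and \(p\) are as in Theorem \ref{thm:main}, and \(q\in(1,\infty]\) is
conjugate to \(p\). We write \(\|\cdot\|_p\) for the norm of \(L^p(\mm)\). Unless we say otherwise,
elements of \(L^p(\mm)\) are represented by real-valued Borel functions.

The spaces \(\LIP_b(\X)\) and \(\LIP_{bs}(\X)\) consist of the Lipschitz functions that are bounded,
respectively that have bounded support. The \textbf{asymptotic slope} of a Lipschitz function \(u\) is
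\[
\lipa(u)(x)\coloneqq\inf_{r>0}{\rm Lip}\big(u|_{B_r(x)}\big).
\]
It is upper semicontinuous and vanishes outside the support of \(u\). At each point it is a seminorm
in \(u\), and \(\lipa(uv)\leq|u|\lipa(v)+|v|\lipa(u)\). If \(v\) is \(1\)-Lipschitz and
\(\psi\in C^1(\R)\) has bounded derivative, then \(\lipa(\psi\circ v)\leq|\psi'|\circ v\).

\subsection{Curves, modulus and test plans}
The path integral \(\int_\gamma g\,\dd s\) over a rectifiable curve is taken with respect to arc
length. It is invariant under monotone reparametrization. If \(\gamma\) is absolutely continuous with
metric speed \(|\dot\gamma|\), it equals \(\int g(\gamma_t)|\dot\gamma_t|\,\dd t\), and every Lipschitz
function \(u\) satisfies
\begin{equation}\label{eq:chain}
|(u\circ\gamma)'_t|\leq\lipa(u)(\gamma_t)|\dot\gamma_t|\quad\text{for a.e.\ }t.
\end{equation}

The \textbf{modulus} \(\Modp(\Gamma)\) of a family of rectifiable curves is the infimum of
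\(\int\rho^p\,\dd\mm\) over the Borel functions \(\rho\geq0\) with \(\int_\gamma\rho\,\dd s\geq1\) for
all \(\gamma\in\Gamma\). We need only one fact about it:
\begin{equation}\label{eq:null}
\Modp(\Gamma)=0\iff
\begin{array}{l}
\text{there is a \(p\)-integrable Borel function }h\colon\X\to[0,\infty]\\
\text{with }\int_\gamma h\,\dd s=\infty\text{ for all }\gamma\in\Gamma.
\end{array}
\end{equation}
For one direction, sum admissible functions of norm at most \(2^{-n}\). For the other, note that every
\(h/n\) is admissible.

A \textbf{plan} is a finite Borel measure \(\ppi\geq0\) on \(C([0,1];\X)\) concentrated on absolutely
continuous curves. Let \(\e_t(\gamma)\coloneqq\gamma_t\), and let \(\mathcal L_1\) be the Lebesgue
measure on \((0,1)\). A \textbf{\(q\)-test plan} is a plan of mass one such that
\((\e_t)_\#\ppi\leq C\mm\) for some constant \(C\) and all \(t\in[0,1]\), and such that
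\((\gamma,t)\mapsto|\dot\gamma_t|\) belongs to \(L^q(\ppi\otimes\mathcal L_1)\). For such a plan,
H\"older's inequality gives a constant \(C_\ppi\) with
\begin{equation}\label{eq:holder}
\int\!\!\int_\gamma g\,\dd s\,\dd\ppi(\gamma)\leq C_\ppi\|g\|_p
\quad\text{for every Borel }g\colon\X\to[0,\infty].
\end{equation}

\subsection{Classical tools}
We use the Hahn--Banach theorem, Mazur's lemma, Prokhorov's theorem and the gluing of couplings along
a common marginal. We also use three standard facts about Lebesgue spaces.
\begin{itemize}
\item A sequence dominated by a function in \(L^r(\mm)\), \(1\leq r<\infty\), has a weakly convergent
subsequence.
\item Every bounded Borel function is the \(\mm\)-a.e.\ limit of a uniformly bounded sequence in
\(\LIP_{bs}(\X)\). In particular, an element of \(L^1(\mm)\) is determined by its integrals against
\(\LIP_{bs}(\X)\).
\item The essential supremum or infimum of a family of functions equals that of a countable subfamily.
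\end{itemize}
The last tool is the marriage lemma for measures. For a non-empty set \(A\subseteq\X\), let
\(A^r\coloneqq\{\sfd(\cdot,A)\leq r\}\).

\begin{theorem}[Strassen]\label{thm:strassen}
Let \(\mu,\nu\) be Borel probability measures on \(\X\) and let \(r\geq0\). If
\(\mu(A)\leq\nu(A^r)\) for every non-empty closed set \(A\), then some coupling of \(\mu\) and \(\nu\)
is concentrated on \(\{(x,y):\sfd(x,y)\leq r\}\).
\end{theorem}
\begin{proof}
Let \(c\coloneqq(\sfd-r)^+\wedge1\). By Kantorovich duality, the minimum of \(\int c\) over all
couplings is attained and equals the supremum of \(\int\alpha\,\dd\mu-\int\beta\,\dd\nu\) over the
bounded continuous \(\alpha,\beta\) with \(\alpha(x)-\beta(y)\leq c(x,y)\). For such a pair,
\(\{\alpha\geq\lambda\}^r\subseteq\{\beta\geq\lambda\}\) whenever
\(\{\alpha\geq\lambda\}\neq\varnothing\). Thus \(\mu(\alpha\geq\lambda)\leq\nu(\beta\geq\lambda)\) for
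all \(\lambda\in\R\). Hence \(\int\alpha\,\dd\mu\leq\int\beta\,\dd\nu\), and the minimum is zero.
\end{proof}

\subsection{Bibliographical notes}
\begin{itemize}
\item For curves and modulus see \cite{HKST}. The criterion \eqref{eq:null} is Fuglede's \cite{Fug}.
Test plans come from \cite{AGS13,AGS14}.
\item Theorem \ref{thm:strassen} is from \cite{Str}. For the gluing lemma and Kantorovich duality see
\cite[Chapter 1 and Theorem 5.10]{Vil}.
\end{itemize}

\subsection{List of symbols}
\begin{tabular}{p{3.4cm}p{10.4cm}}
\(\LIP_b(\X)\), \(\LIP_{bs}(\X)\) & bounded, boundedly supported Lipschitz functions\\
\(\lipa(u)\) & asymptotic slope\\
\(\Modp\) & modulus of a family of curves\\
\(\e_t\), \(\mathcal L_1\) & evaluation at time \(t\), Lebesgue measure on \((0,1)\)\\
\(A^r\) & points at distance at most \(r\) from \(A\)
\end{tabular}

\section{Plans and Lipschitz approximation}\label{sec:plans}
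We call a plan \textbf{resting} if almost every one of its curves is constant near \(t=0\) and near
\(t=1\). Consider the following two properties of a pair \(f\in L^p(\mm)\), \(G\in L^p(\mm)^+\).
\begin{itemize}
\item[(T)] Every resting \(q\)-test plan \(\ppi\) satisfies
\begin{equation}\label{eq:T}
\int\big(f(\gamma_1)-f(\gamma_0)\big)\,\dd\ppi(\gamma)\leq\int\!\!\int_\gamma G\,\dd s\,\dd\ppi(\gamma).
\end{equation}
\item[(A)] There are \(u_n\in\LIP_{bs}(\X)\) with \(\|u_n-f\|_p+\|(\lipa(u_n)-G)^+\|_p\to0\).
\end{itemize}
The aim of this section is to prove that (T) implies (A).

\subsection{Lifting a segment of measures}
\begin{lemma}\label{lem:lift}
Let \(\mu_0,\mu_1\geq0\) be finite Borel measures on \(\X\), let
\(\mu_t\coloneqq(1-t)\mu_0+t\mu_1\), and let \(\eps>0\). Assume that
\begin{equation}\label{eq:hyp}
\int u\,\dd(\mu_1-\mu_0)\leq\eps\int\lipa(u)\,\dd\mu_t
\quad\text{for all }u\in\LIP_b(\X)\text{ and }t\in[0,1].
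\end{equation}
Then there is a plan \(\ppi\), concentrated on \(\eps\)-Lipschitz curves, with
\((\e_t)_\#\ppi=\mu_t\) for all \(t\in[0,1]\).
\end{lemma}
\begin{proof}
Taking \(u=\pm1\) shows that all the \(\mu_t\) have the same mass. The case of zero mass is trivial,
so we may assume that they are probability measures.

\smallskip\noindent\textbf{Step 1: two times.}
Fix \(0\leq s<t\leq1\), a non-empty closed set \(A\), and \(\delta>0\). Choose a non-increasing
\(\psi\in C^1(\R)\) equal to \(1\) on \((-\infty,0]\) and to \(0\) on \([\delta,\infty)\). Put
\[
u_r(x)\coloneqq\psi\big(\sfd(x,A)-\eps(r-s)\big)\quad\text{for }r\in[s,t].
\]
Then \(\partial_ru_r=\eps|\psi'|\big(\sfd(\cdot,A)-\eps(r-s)\big)\geq\eps\,\lipa(u_r)\). Applying
\eqref{eq:hyp} to \(-u_r\) at time \(r\), we get
\[
\frac{\dd}{\dd r}\int u_r\,\dd\mu_r=\int\partial_ru_r\,\dd\mu_r+\int u_r\,\dd(\mu_1-\mu_0)\geq0.
\]
Hence
\[
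\mu_s(A)\leq\int u_s\,\dd\mu_s\leq\int u_t\,\dd\mu_t\leq\mu_t\big(A^{\eps(t-s)+\delta}\big).
\]
Let \(\delta\downarrow0\). Theorem \ref{thm:strassen} gives a coupling of \(\mu_s\) and \(\mu_t\)
concentrated on \(\{\sfd\leq\eps(t-s)\}\).

\smallskip\noindent\textbf{Step 2: all times.}
Let \(D_n\coloneqq\{k2^{-n}:0\leq k\leq2^n\}\) and \(D\coloneqq\bigcup_nD_n\). Glue the couplings of
Step 1 for consecutive times of \(D_n\), and take the product with the measures \(\mu_t\),
\(t\in D\setminus D_n\). This gives a probability measure \(\sigma_n\) on the Polish space \(\X^D\),
with marginals \((\mu_t)_{t\in D}\). By the triangle inequality it is concentrated on the closed set
\[
Z_n\coloneqq\big\{x\in\X^D:\sfd(x_s,x_t)\leq\eps|t-s|\text{ for all }s,t\in D_n\big\}.
\]
The sequence \((\sigma_n)\) is tight. Indeed, if \(K_t\subseteq\X\) are compact and
\(\sum_{t\in D}\mu_t(\X\setminus K_t)<\delta\), then the compact set \(\prod_tK_t\) has
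\(\sigma_n\)-measure at least \(1-\delta\) for every \(n\).

Let \(\sigma\) be a narrow limit point. It has the same marginals. Since the sets \(Z_n\) are closed
and decreasing, \(\sigma\) is concentrated on \(Z\coloneqq\bigcap_nZ_n\). As \(\X\) is complete, each
element of \(Z\) extends uniquely to an \(\eps\)-Lipschitz curve, and the extension map
\(Z\to C([0,1];\X)\) is continuous. Let \(\ppi\) be the image of \(\sigma\). The identity
\((\e_t)_\#\ppi=\mu_t\) holds for \(t\in D\), and then for all \(t\) because both sides are narrowly
continuous in \(t\).
\end{proof}

\subsection{Reparametrization into test plans}
The plans we shall construct have bounded speed and densities in \(L^q\), whereas test plans have
speed in \(L^q\) and bounded densities. One passes from the former to the latter by running faster
where the density is high and by departing at a random time.

\begin{lemma}\label{lem:rep}
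Let \((f,G)\) satisfy {\rm(T)}. Let \(\ppi\) be a plan concentrated on \(1\)-Lipschitz curves, with
\((\e_t)_\#\ppi\leq\rho\mm\) for some \(\rho\in L^q(\mm)^+\) and all \(t\in[0,1]\). Then
\eqref{eq:T} holds for \(\ppi\).
\end{lemma}
\begin{proof}
Let \(h\coloneqq\rho\vee1\), where the representative of \(\rho\) is chosen bounded if \(q=\infty\).
For a \(1\)-Lipschitz curve \(\gamma\) and \(z\in\R\), define
\[
\theta_\gamma(r)\coloneqq\int_0^r\frac{\dd t}{h(\gamma_t)},\qquad
\tau_\gamma(z)\coloneqq\mathcal L_1\big(\{r:\theta_\gamma(r)<z\}\big),\qquad
\tilde\gamma_z\coloneqq\gamma_{\tau_\gamma(z)}.
\]
The map \(\theta_\gamma\) is an absolutely continuous increasing bijection from \([0,1]\) onto an
interval \([0,T_\gamma]\), with \(T_\gamma\leq1\). The map \(\tau_\gamma\) is its inverse, extended by
\(0\) to the left and by \(1\) to the right. The substitution \(z=\theta_\gamma(t)\) gives, for Borel
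\(F\geq0\) and \(r\in[0,1]\),
\begin{equation}\label{eq:subst}
\int_0^{\theta_\gamma(r)}F(\tilde\gamma_z)\,\dd z=\int_0^r\frac{F}{h}(\gamma_t)\,\dd t.
\end{equation}
With \(F=h\), this says that \(\tau_\gamma\) is the primitive of \(h\circ\tilde\gamma\) on
\([0,T_\gamma]\). So \(\tilde\gamma\) is absolutely continuous, with speed at most
\(h\circ\tilde\gamma\) on \([0,T_\gamma]\). It equals \(\gamma_0\) before this interval and \(\gamma_1\)
after it.

For \(a\in(0,1)\), put \(\gamma^a_t\coloneqq\tilde\gamma_{2t-a}\), \(t\in[0,1]\). The curve
\(\gamma^a\) is constant near \(0\) and near \(1\), and it has the same endpoints and path integrals as
\(\gamma\). By Fubini's theorem, \((\gamma,a)\mapsto\gamma^a_t\) is Borel for each \(t\). Hence so is
\((\gamma,a)\mapsto\gamma^a\), because the evaluation maps generate the Borel \(\sigma\)-algebra of
\(C([0,1];\X)\). Let \(\ppi_k\) be the image of \(\ppi|_{\Gamma_k}\otimes\mathcal L_1\) under this map,
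where
\[
\Gamma_k\coloneqq\{\gamma:h(\gamma_0)\leq k,\ h(\gamma_1)\leq k\}.
\]
For every \(t\in[0,1]\) and Borel \(F\geq0\), formula \eqref{eq:subst} and \(\rho\leq h\) give
\[
\int F\,\dd(\e_t)_\#\ppi_k
=\int_{\Gamma_k}\int_{2t-1}^{2t}F(\tilde\gamma_z)\,\dd z\,\dd\ppi
\leq\int_{\Gamma_k}\Big(F(\gamma_0)+F(\gamma_1)+\int_0^1\frac Fh(\gamma_r)\,\dd r\Big)\dd\ppi
\leq(2k+1)\int F\,\dd\mm.
\]
If \(q=\infty\), the speed of \(\gamma^a\) is at most \(2\sup h\). If \(q<\infty\), we use
\eqref{eq:subst} with \(F=h^q\), and \(h^{q-1}\leq1+\rho^{q-1}\), to get
\[
\int\!\!\int_0^1|\dot\gamma_t|^q\,\dd t\,\dd\ppi_k
\leq2^{q-1}\int\!\!\int_0^1h^{q-1}(\gamma_r)\,\dd r\,\dd\ppi
\leq2^{q-1}\Big(\int1\,\dd\ppi+\int\rho^q\,\dd\mm\Big)<\infty.
\]
Thus \(\ppi_k\) is zero or a multiple of a resting \(q\)-test plan. By (T), inequality \eqref{eq:T}
holds for \(\ppi_k\), and hence for \(\ppi|_{\Gamma_k}\). Since \(f\rho\in L^1(\mm)\), the functions
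\(f\circ\e_0\) and \(f\circ\e_1\) are \(\ppi\)-integrable, so we can let \(k\to\infty\).
\end{proof}

\subsection{The approximation theorem}
\begin{theorem}\label{thm:approx}
If \((f,G)\) satisfies {\rm(T)}, then it satisfies {\rm(A)}.
\end{theorem}
\begin{proof}
\textbf{Step 1: separation.}
Let \(\Omega\subseteq\X\) be a bounded Borel set. We claim that \((f,G)\) lies in the closure, in
\(L^p(\mm|_\Omega)\times L^p(\mm|_\Omega)\), of the convex cone
\[
\mathcal C\coloneqq\big\{(u,g):u\in\LIP_b(\X),\ g\in L^p(\mm|_\Omega),\
g\geq\lipa(u)\ \mm\text{-a.e.\ on }\Omega\big\}.
\]
If not, the Hahn--Banach theorem gives \(\varphi,w\in L^q(\mm)\), vanishing outside \(\Omega\), such
that
\begin{equation}\label{eq:sep}
\int(u\varphi-gw)\,\dd\mm\leq0<\int(f\varphi-Gw)\,\dd\mm\quad\text{for all }(u,g)\in\mathcal C.
\end{equation}
Taking \(u=0\) shows that \(w\geq0\). For \(\eps\in(0,1)\), set
\[
\mu_0\coloneqq(w+\eps\varphi^-)\mm,\qquad\mu_1\coloneqq(w+\eps\varphi^+)\mm.
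\]
These measures are finite because \(\mm(\Omega)<\infty\). They satisfy
\(\mu_1-\mu_0=\eps\varphi\mm\), and their convex combinations satisfy
\(w\mm\leq\mu_t\leq(w+\eps|\varphi|)\mm\). So \eqref{eq:sep} with \(g=\lipa(u)\) gives \eqref{eq:hyp}.
Let \(\ppi\) be the plan of Lemma \ref{lem:lift}. By Lemma \ref{lem:rep} with \(\rho=w+|\varphi|\),
\[
\begin{split}
\eps\int f\varphi\,\dd\mm&=\int\big(f(\gamma_1)-f(\gamma_0)\big)\,\dd\ppi
\leq\int\!\!\int_0^1G(\gamma_t)|\dot\gamma_t|\,\dd t\,\dd\ppi\\
&\leq\eps\int_0^1\!\!\int G\,\dd\mu_t\,\dd t\leq\eps\int G\,(w+\eps|\varphi|)\,\dd\mm.
\end{split}
\]
Dividing by \(\eps\) and letting \(\eps\downarrow0\) contradicts \eqref{eq:sep}. This proves the claim.

\smallskip\noindent\textbf{Step 2: cut-off.}
Fix \(x_0\in\X\) and let \(\Omega_n\coloneqq\{\sfd(\cdot,x_0)\leq n\}\). By Step 1 there are
\(v_n\in\LIP_b(\X)\) with
\[
\|\1_{\Omega_n}(v_n-f)\|_p+\|\1_{\Omega_n}(\lipa(v_n)-G)^+\|_p\to0.
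\]
Put \(\eta_n\coloneqq(n-\sfd(\cdot,x_0))^+\wedge1\) and \(u_n\coloneqq\eta_nv_n\in\LIP_{bs}(\X)\). With
\(E_n\coloneqq\{\sfd(\cdot,x_0)\geq n-1\}\) we have \(\lipa(\eta_n)\leq\1_{\Omega_n\cap E_n}\).
Therefore
\[
\begin{split}
|u_n-f|&\leq\1_{\Omega_n}|v_n-f|+\1_{E_n}|f|,\\
(\lipa(u_n)-G)^+&\leq\1_{\Omega_n}(\lipa(v_n)-G)^++\1_{\Omega_n}|v_n-f|+\1_{E_n}|f|.
\end{split}
\]
Both right-hand sides tend to zero in \(L^p(\mm)\).
\end{proof}

\subsection{Bibliographical notes}
\begin{itemize}
\item Convex duality was used to identify Sobolev spaces in \cite{BBS} on weighted Euclidean spaces,
and in \cite{Sav,LP} on metric spaces. The last two works dualise the energy. Separating the pair
\((f,G)\) from a cone keeps the pointwise bound, which is what allows \(p=1\).
\item Step 1 of Lemma \ref{lem:lift} is an \(\infty\)-Wasserstein form of Kuwada's argument
\cite{Kuw,AGS13}, with a function of the distance in place of the Hopf--Lax semigroup. Step 2 is the
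Lipschitz case of Lisini's superposition principle \cite{Lis07,Lis16}. Ambrosio and Di Marino
\cite{ADM} apply results of both kinds to a gradient flow in the \(BV\) setting.
\item Transport along a linear interpolation of densities goes back to Moser \cite{Mos}. Santambrogio
\cite{San} used it to decompose Euclidean vector fields into curves.
\item Lemma \ref{lem:rep} merges the time change of \cite[Theorem 8.5]{ADS} with the averaging over
time shifts of \cite[Lemma 5.1.38]{Sav}. Both devices also appear in \cite[Section 3.3]{AILP}.
\end{itemize}

\subsection{List of symbols}
\begin{tabular}{p{3.4cm}p{10.4cm}}
(T) & inequality \eqref{eq:T} for all resting \(q\)-test plans\\
(A) & Lipschitz approximation of \(f\) with slopes asymptotically below \(G\)
\end{tabular}

\section{Definitions of Sobolev space}\label{sec:def}
Each approach is given by a property of a pair \(f\in L^p(\mm)\), \(G\in L^p(\mm)^+\). For
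\(S\in\{H,W,B,N\}\), the space \(S^{1,p}(\X)\) consists of the functions \(f\) for which some \(G\) has
property (S) below, and \(|Df|_S\) is the essential infimum of all such \(G\). The norm is
\((\|f\|_p^p+\||Df|_S\|_p^p)^{1/p}\). We shall prove that the infimum itself has property (S), so it is
also the admissible function of least norm.

\subsection{H-approach: via relaxation}
\begin{definition}
The pair \((f,G)\) has property {\rm(H)} if there are \(u_n\in\LIP_{bs}(\X)\) and \(G'\leq G\) such
that \(u_n\to f\) strongly and \(\lipa(u_n)\rightharpoonup G'\) weakly in \(L^p(\mm)\).
\end{definition}

\subsection{W-approach: via integration by parts}
Let \(\Der^q_q(\X)\) be the space of linear maps \(b\colon\LIP_{bs}(\X)\to L^q(\mm)\) for which there
are \(g\in L^q(\mm)^+\) and \(\dv(b)\in L^q(\mm)\) such that, for all \(u,v\in\LIP_{bs}(\X)\),
\[
b(uv)=u\,b(v)+v\,b(u),\qquad|b(u)|\leq g\,\lipa(u),\qquad\int b(u)\,\dd\mm=-\int u\,\dv(b)\,\dd\mm.
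\]
The least such \(g\) is denoted by \(|b|\). If \(\eta\in\LIP_{bs}(\X)\), the Leibniz rule shows that
\(\eta b\in\Der^q_q(\X)\), with \(\dv(\eta b)=\eta\,\dv(b)+b(\eta)\). We consider linear maps
\(\sfL\colon\Der^q_q(\X)\to L^1(\mm)\) such that
\begin{equation}\label{eq:L}
\sfL(\eta b)=\eta\,\sfL(b),\qquad\int\sfL(b)\,\dd\mm=-\int f\,\dv(b)\,\dd\mm
\end{equation}
for all \(b\in\Der^q_q(\X)\) and \(\eta\in\LIP_{bs}(\X)\). For a given \(f\) there is at most one such
map, because \(\int\eta\,\sfL(b)\,\dd\mm=-\int f\,\dv(\eta b)\,\dd\mm\).

\begin{definition}\label{def:W}
The pair \((f,G)\) has property {\rm(W)} if there is a linear map \(\sfL\) that satisfies
\eqref{eq:L} and \(|\sfL(b)|\leq G|b|\) for all \(b\in\Der^q_q(\X)\).
\end{definition}

By H\"older's inequality, such a map is continuous, in the sense that for some constant \(C\)
\begin{equation}\label{eq:cont}
\|\sfL(b)\|_1\leq C\||b|\|_q\quad\text{for all }b\in\Der^q_q(\X).
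\end{equation}
The next lemma and remark serve only to compare Definition \ref{def:W} with the definition by
continuity in \cite[Section 5.2]{AILP}.

\begin{lemma}\label{lem:cont}
Let \(p>1\). If a linear map \(\sfL\) satisfies \eqref{eq:L} and \eqref{eq:cont}, then \((f,G)\) has
property {\rm(W)} for some \(G\in L^p(\mm)^+\).
\end{lemma}
\begin{proof}
For \(b_1,\dots,b_n\in\Der^q_q(\X)\) and \(\eta_1,\dots,\eta_n\in\LIP_{bs}(\X)\) we have
\[
\int\sum_i\eta_i\sfL(b_i)\,\dd\mm\leq C\Big\|\sum_i|\eta_i||b_i|\Big\|_q.
\]
As \(q<\infty\), this extends to bounded Borel \(\eta_i\) by dominated convergence. Given
\(\delta_i>0\), let \(g\coloneqq\max_i|\sfL(b_i)|/(|b_i|+\delta_i)\), and let \((E_i)\) be a Borel
partition of \(\X\) such that the \(i\)-th term is maximal on \(E_i\). For a bounded
\(\psi\in L^q(\mm)^+\), the choice
\(\eta_i=\1_{E_i}\,{\rm sign}(\sfL(b_i))\,\psi/(|b_i|+\delta_i)\) gives
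\(\int g\psi\,\dd\mm\leq C\|\psi\|_q\). Hence \(\|g\|_p\leq C\).

Let \(G\) be the essential supremum of \(|\sfL(b)|/(|b|+\delta)\) over all \(b\) and \(\delta>0\). By
monotone convergence \(\|G\|_p\leq C\). Letting \(\delta\downarrow0\) gives \(|\sfL(b)|\leq G|b|\).
\end{proof}

\subsection{B-approach: via test plans}
\begin{definition}
The pair \((f,G)\) has property {\rm(B)} if, for every \(q\)-test plan \(\ppi\) and
\(\ppi\)-a.e.\ \(\gamma\), we have \(f\circ\gamma\in W^{1,1}(0,1)\) and
\(|(f\circ\gamma)'_t|\leq G(\gamma_t)|\dot\gamma_t|\) for a.e.\ \(t\).
\end{definition}

The choice of representatives is irrelevant, since \(\ppi\)-a.e.\ curve spends zero time in a given
\(\mm\)-null set. For \(q=\infty\), one may also admit test plans with only
\(\int{\rm Lip}(\gamma)\,\dd\ppi<\infty\). Restricting them to the sets \(\{{\rm Lip}(\gamma)\leq k\}\)
shows that (B) does not change.

\begin{remark}[Continuity is not enough for \(p=1\)]\label{rmk:p=1}
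Let \(\X=[-1,1]\), let \(\mm\) be the Lebesgue measure plus \(\delta_0\), and let \(f=\1_{(0,1]}\). The
functions \(u_n(x)\coloneqq(nx-1)^+\wedge1\), \(n\geq2\), converge to \(f\) in \(L^1(\mm)\). So for
\(b\in\Der^\infty_\infty(\X)\) we have
\[
c(b)\coloneqq-\int f\,\dv(b)\,\dd\mm=\lim_n\int b(u_n)\,\dd\mm,
\qquad|b(u_n)|\leq n\,\||b|\|_\infty\1_{[1/n,2/n]}.
\]
It follows that \(|c(b)|\leq\||b|\|_\infty\) and \(c(\eta b)=\eta(0)c(b)\) for Lipschitz \(\eta\). Thus
\(\sfL(b)\coloneqq c(b)\1_{\{0\}}\) satisfies \eqref{eq:L} and \eqref{eq:cont}. However, the curves
\(t\mapsto x+t\), with \(x\) uniformly distributed in \((-1,0)\), form an \(\infty\)-test plan, and
\(f\) jumps along each of them. Hence \(f\notin B^{1,1}(\X)\).
\end{remark}

\subsection{N-approach: via modulus}
Let \(\bar f\colon\X\to\R\) be a function. A \(p\)-integrable Borel function
\(\rho\colon\X\to[0,\infty]\) is a \textbf{weak upper gradient} of \(\bar f\) if
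\(|\bar f(\gamma_b)-\bar f(\gamma_a)|\leq\int_\gamma\rho\,\dd s\) for \(\Modp\)-a.e.\ non-constant
rectifiable curve \(\gamma\colon[a,b]\to\X\).

\begin{definition}
The pair \((f,G)\) has property {\rm(N)} if some \(\mm\)-measurable representative
\(\bar f\colon\X\to\R\) of \(f\) has a weak upper gradient that equals \(G\) \(\mm\)-a.e.
\end{definition}

\begin{remark}\label{rmk:N}
Let \(\rho\) be a weak upper gradient of \(\bar f\). By \eqref{eq:null}, there is a \(p\)-integrable
Borel function \(h\geq\rho\) such that the upper gradient inequality holds whenever
\(\int_\gamma h\,\dd s<\infty\). This condition passes to subcurves. So if an absolutely continuous
\(\gamma\) satisfies it, then \(\bar f\circ\gamma\) is absolutely continuous and
\(|(\bar f\circ\gamma)'_t|\leq\rho(\gamma_t)|\dot\gamma_t|\) for a.e.\ \(t\).

Suppose now that \(\bar f_1\) and \(\bar f_2\) both have weak upper gradients and agree outside a Borel
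null set \(E\). Take \(h\coloneqq h_1+h_2+\infty\cdot\1_E\), with \(h_i\) as above. Along a
non-constant arc-length curve with \(\int_\gamma h\,\dd s<\infty\), the two functions are continuous
and agree a.e., hence everywhere. So they have the same weak upper gradients. Thus \(|Df|_N\) can be
computed from any representative of \(f\) that has a weak upper gradient.
\end{remark}

\subsection{Bibliographical notes}
\begin{itemize}
\item Apart from the point discussed for \(W^{1,1}(\X)\), the definitions are those of
\cite[Section 5]{AILP}. They originate in \cite{Che,AGS13,AGS14,DM,Sha}. Lemma \ref{lem:cont} and
Remark \ref{rmk:N} are known; see \cite{DM} and \cite{HKST}, respectively.
\item Placing mass on a jump set, as in Remark \ref{rmk:p=1}, is a device used in \cite{ADM} to
distinguish notions of \(W^{1,1}\). A correction \cite{AILPc} to \cite{AILP} has been published. We
have not seen its text, and we claim no priority for the observation in that remark.
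\end{itemize}

\subsection{List of symbols}
\begin{tabular}{p{3.4cm}p{10.4cm}}
(H), (W), (B), (N) & the four defining properties of a pair \((f,G)\)\\
\(S^{1,p}(\X)\), \(|Df|_S\) & Sobolev space and minimal gradient given by property (S)\\
\(\Der^q_q(\X)\) & \(q\)-integrable derivations with \(q\)-integrable divergence\\
\(|b|\), \(\dv(b)\) & pointwise norm and divergence of a derivation
\end{tabular}

\section{Equivalence of the four approaches}\label{sec:equiv}
\subsection{Proof of the equivalence}
Theorem \ref{thm:main} is an immediate consequence of the following statement.

\begin{theorem}\label{thm:equiv}
For \(f\in L^p(\mm)\) and \(G\in L^p(\mm)^+\), the properties {\rm(H)}, {\rm(W)}, {\rm(B)}, {\rm(N)},
{\rm(T)} and {\rm(A)} are equivalent. For fixed \(f\), the set of all \(G\) with these properties is
either empty or has an \(\mm\)-a.e.\ least element \(|Df|\).
\end{theorem}
\begin{proof}
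Theorem \ref{thm:approx} gives (T)\(\Rightarrow\)(A). For the equivalence it remains to show that
\[
{\rm(A)}\Leftrightarrow{\rm(H)},\qquad
{\rm(A)}\Rightarrow{\rm(W)}\Rightarrow{\rm(T)},\qquad
{\rm(A)}\Rightarrow{\rm(N)}\Rightarrow{\rm(B)}\Rightarrow{\rm(T)}.
\]
Whenever (A) is assumed, we pass to a subsequence for which the Borel function
\begin{equation}\label{eq:h}
h\coloneqq G+\sum_n\big(|u_n-f|+(\lipa(u_n)-G)^+\big)
\end{equation}
is \(p\)-integrable. Then \(\lipa(u_n)\leq h\) everywhere, and \(u_n\to f\) on \(\{h<\infty\}\).

\smallskip\noindent\textbf{Step 1.} (A)\(\Leftrightarrow\)(H).
Assume (A). The dominated sequence \(\lipa(u_n)\) has a subsequence that converges weakly to some
\(G'\). Since \(\lipa(u_n)\leq G+(\lipa(u_n)-G)^+\), we have \(G'\leq G\).

Conversely, assume (H). By Mazur's lemma, some convex combinations \(g_n\) of
\((\lipa(u_k))_{k\geq n}\) converge strongly to \(G'\). The same combinations \(v_n\) of
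\((u_k)_{k\geq n}\) converge to \(f\) and satisfy \(\lipa(v_n)\leq g_n\). Hence
\((\lipa(v_n)-G)^+\leq|g_n-G'|\), and (A) holds.

\smallskip\noindent\textbf{Step 2.} (A)\(\Rightarrow\)(W).
Let \(b\in\Der^q_q(\X)\). The sequence \(b(u_n)\) is dominated by \(h|b|\in L^1(\mm)\). For every
\(\eta\in\LIP_{bs}(\X)\),
\[
\int\eta\,b(u_n)\,\dd\mm=-\int u_n\,\dv(\eta b)\,\dd\mm\to-\int f\,\dv(\eta b)\,\dd\mm.
\]
So all its weak limit points coincide, and \(b(u_n)\) converges weakly in \(L^1(\mm)\) to some
\(\sfL(b)\). The map \(\sfL\) is linear. It satisfies \eqref{eq:L}, since each map \(b\mapsto b(u_n)\)
does so with \(u_n\) in place of \(f\). Finally,
\(|b(u_n)|\leq G|b|+(\lipa(u_n)-G)^+|b|\), and the last term tends to zero in \(L^1(\mm)\). Thus
\(|\sfL(b)|\leq G|b|\).

\smallskip\noindent\textbf{Step 3.} (W)\(\Rightarrow\)(T).
Let \(\ppi\) be a \(q\)-test plan and let \(u\in\LIP_{bs}(\X)\). By \eqref{eq:chain},
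\eqref{eq:holder} and the duality between \(L^p\) and \(L^q\), there are \(\beta,b(u)\in L^q(\mm)\) such
that, for all \(g\in L^p(\mm)\),
\[
\int g\beta\,\dd\mm=\int\!\!\int_\gamma g\,\dd s\,\dd\ppi,\qquad
\int g\,b(u)\,\dd\mm=\int\!\!\int_0^1g(\gamma_t)(u\circ\gamma)'_t\,\dd t\,\dd\ppi.
\]
The map \(b\) is linear and inherits the Leibniz rule from the derivative in \(t\). By
\eqref{eq:chain}, \(|b(u)|\leq\beta\,\lipa(u)\). Taking for \(g\) the characteristic function of the
support of \(u\) gives
\[
\int b(u)\,\dd\mm=\int\big(u(\gamma_1)-u(\gamma_0)\big)\,\dd\ppi.
\]
The density of \((\e_0)_\#\ppi-(\e_1)_\#\ppi\) lies in \(L^1(\mm)\cap L^\infty(\mm)\subseteq L^q(\mm)\).
So \(b\in\Der^q_q(\X)\), with this density as its divergence and with \(|b|\leq\beta\). Therefore
\[
\int\big(f(\gamma_1)-f(\gamma_0)\big)\,\dd\ppi=-\int f\,\dv(b)\,\dd\mm=\int\sfL(b)\,\dd\mm
\leq\int G\beta\,\dd\mm=\int\!\!\int_\gamma G\,\dd s\,\dd\ppi.
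\]

\smallskip\noindent\textbf{Step 4.} (A)\(\Rightarrow\)(N).
Let \(\bar f\coloneqq\lim_nu_n\) where the limit exists in \(\R\), and \(\bar f\coloneqq0\) elsewhere.
This is a Borel representative of \(f\). Let \(\gamma\colon[0,\ell]\to\X\) be a non-constant curve,
parametrized by arc length, with \(\int_\gamma h\,\dd s<\infty\). The functions \(u_n\circ\gamma\)
converge a.e., and they are equicontinuous because \(|(u_n\circ\gamma)'|\leq h\circ\gamma\). So they
converge everywhere, and
\[
|\bar f(\gamma_\ell)-\bar f(\gamma_0)|=\lim_n|u_n(\gamma_\ell)-u_n(\gamma_0)|
\leq\int_\gamma G\,\dd s+\lim_n\int_\gamma(\lipa(u_n)-G)^+\,\dd s=\int_\gamma G\,\dd s.
\]
The last limit is zero because its terms have a finite sum, by \eqref{eq:h}. The curves with
\(\int_\gamma h\,\dd s=\infty\) have null modulus by \eqref{eq:null}.

\smallskip\noindent\textbf{Step 5.} (N)\(\Rightarrow\)(B).
Take \(\bar f\) as in (N) and \(h\) as in the first part of Remark \ref{rmk:N}. For any \(q\)-test plan
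\(\ppi\), inequality \eqref{eq:holder} gives \(\int_\gamma h\,\dd s<\infty\) for \(\ppi\)-a.e.\
\(\gamma\). That remark now gives (B).

\smallskip\noindent\textbf{Step 6.} (B)\(\Rightarrow\)(T).
Let \(\ppi\) be a resting \(q\)-test plan. For \(\ppi\)-a.e.\ \(\gamma\), the function \(f\circ\gamma\)
is constant near \(0\) and near \(1\). So its absolutely continuous representative has the endpoint
values \(f(\gamma_0)\) and \(f(\gamma_1)\). Hence \(f(\gamma_1)-f(\gamma_0)\leq\int_\gamma G\,\dd s\),
and integration gives \eqref{eq:T}.

\smallskip
Finally, the set of all \(G\) with property (B) is closed under countable infima, since a countable
union of null sets is null. If it is not empty, it therefore contains its essential infimum.
\end{proof}

\subsection{Density in energy}
\begin{corollary}\label{cor:energy}
For every Sobolev function \(f\) there are \(u_n\in\LIP_{bs}(\X)\) such that \(u_n\to f\) and
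\(\lipa(u_n)\to|Df|\) strongly in \(L^p(\mm)\).
\end{corollary}
\begin{proof}
Take \((u_n)\) from (A) with \(G=|Df|\). As in Step 1, we may assume that
\(\lipa(u_n)\rightharpoonup G'\leq G\). Then \((f,G')\) has property (H), so \(G'=G\) by minimality.
Hence \(g_n\coloneqq(G-\lipa(u_n))^+\) tends weakly to zero. Since \(0\leq g_n\leq G\), we get
\(\int g_n^p\,\dd\mm\leq\int g_nG^{p-1}\,\dd\mm\to0\), where \(G^{p-1}\coloneqq1\) if \(p=1\). Together
with (A), this is the claim.
\end{proof}

\subsection{Bibliographical notes}
\begin{itemize}
\item Steps 1--6 are standard arguments, included to make the proof complete. Steps 2 and 3 follow
\cite{DM} and \cite[Section 7]{AILP}. Step 4 is the argument of \cite{Fug,Sha}, and Step 5 is in
\cite{AGS13}.
\item Corollary \ref{cor:energy} is due to \cite{AGS13} for \(p>1\), and to \cite{EB} for Newtonian
functions and \(p\geq1\). It is an ingredient of the proof in \cite{AILP}, whereas here it is a
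consequence.
\end{itemize}

\begin{thebibliography}{99}
\small
\bibitem{ADM} L.~Ambrosio, S.~Di Marino, \emph{Equivalent definitions of BV space and of total
variation on metric measure spaces}, J. Funct. Anal. 266 (2014).

\bibitem{ADS} L.~Ambrosio, S.~Di Marino, G.~Savar\'e, \emph{On the duality between \(p\)-modulus and
probability measures}, J. Eur. Math. Soc. 17 (2015).

\bibitem{AGS13} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Density of Lipschitz functions and
equivalence of weak gradients in metric measure spaces}, Rev. Mat. Iberoam. 29 (2013).

\bibitem{AGS14} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Calculus and heat flow in metric measure
spaces and applications to spaces with Ricci bounds from below}, Invent. Math. 195 (2014).

\bibitem{AILP} L.~Ambrosio, T.~Ikonen, D.~Lu\v{c}i\'c, E.~Pasqualetto, \emph{Metric Sobolev spaces I:
equivalence of definitions}, Milan J. Math. 92 (2024). Our references are to the April 2024 preprint,
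arXiv:2404.11190.

\bibitem{AILPc} L.~Ambrosio, T.~Ikonen, D.~Lu\v{c}i\'c, E.~Pasqualetto, \emph{Correction to: Metric
Sobolev spaces I: equivalence of definitions}, Milan J. Math. (2025).

\bibitem{APS} L.~Ambrosio, E.~Pasqualetto, N.~Shanmugalingam, \emph{On the equivalence of BV notions in
metric measure spaces}, arXiv:2606.22899 (2026).

\bibitem{BBS} G.~Bouchitt\'e, G.~Buttazzo, P.~Seppecher, \emph{Energies with respect to a measure and
applications to low dimensional structures}, Calc. Var. Partial Differential Equations 5 (1997).

\bibitem{Che} J.~Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces},
Geom. Funct. Anal. 9 (1999).

\bibitem{DM} S.~Di Marino, \emph{Sobolev and BV spaces on metric measure spaces via derivations and
integration by parts}, arXiv:1409.5620 (2014).

\bibitem{EB} S.~Eriksson-Bique, \emph{Density of Lipschitz functions in energy}, Calc. Var. Partial
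Differential Equations 62 (2023); arXiv:2012.01892.

\bibitem{Fug} B.~Fuglede, \emph{Extremal length and functional completion}, Acta Math. 98 (1957).

\bibitem{HKST} J.~Heinonen, P.~Koskela, N.~Shanmugalingam, J.~Tyson, \emph{Sobolev spaces on metric
measure spaces}, Cambridge University Press, 2015.

\bibitem{Kuw} K.~Kuwada, \emph{Duality on gradient estimates and Wasserstein controls}, J. Funct. Anal.
258 (2010).

\bibitem{Lis07} S.~Lisini, \emph{Characterization of absolutely continuous curves in Wasserstein
spaces}, Calc. Var. Partial Differential Equations 28 (2007).

\bibitem{Lis16} S.~Lisini, \emph{Absolutely continuous curves in extended Wasserstein--Orlicz spaces},
ESAIM Control Optim. Calc. Var. 22 (2016); arXiv:1402.7328.

\bibitem{LP} D.~Lu\v{c}i\'c, E.~Pasqualetto, \emph{Yet another proof of the density in energy of
Lipschitz functions}, Manuscripta Math. (2024); arXiv:2311.03119.

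\bibitem{MS} N.~G.~Meyers, J.~Serrin, \emph{\(H=W\)}, Proc. Nat. Acad. Sci. U.S.A. 51 (1964).

\bibitem{Mos} J.~Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965).

\bibitem{San} F.~Santambrogio, \emph{A Dacorogna--Moser approach to flow decomposition and minimal flow
problems}, ESAIM Proc. Surveys 45 (2014).

\bibitem{Sav} G.~Savar\'e, \emph{Sobolev spaces in extended metric-measure spaces}, in: New trends on
analysis and geometry in metric spaces, Lecture Notes in Math. 2296, Springer, 2022.

\bibitem{Sha} N.~Shanmugalingam, \emph{Newtonian spaces: an extension of Sobolev spaces to metric
measure spaces}, Rev. Mat. Iberoamericana 16 (2000).

\bibitem{Str} V.~Strassen, \emph{The existence of probability measures with given marginals}, Ann.
Math. Statist. 36 (1965).

\bibitem{Vil} C.~Villani, \emph{Optimal transport: old and new}, Springer, 2009.
\end{thebibliography}
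\end{document}
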